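\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}

\begin{document}
\title{Parity and low-lying zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carneiro, Chirre, and Milinovich (2022) bounded the average order of vanishing of a family of $L$-functions at a low-lying height in terms of a reproducing kernel. We give a short proof of their theorem for every symmetry type and every support. Separating even and odd functions turns their two-point extremal problem into the evaluation of one function at one point. We also obtain their explicit kernels from a single integration by parts, and their bound for the first zero in a family without the theory of de Branges spaces.
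\end{abstract}

\maketitle

\section{Introduction}

Distinct primitive $L$-functions are not expected to share zeros on the critical line away from the central point, and one would like to know how much of this can be proved on average over a family. Under the generalized Riemann hypothesis (GRH), a 1-level density theorem limits the average order of vanishing at a point. Iwaniec, Luo, and Sarnak \cite[Appendix A]{ILS} optimized this method at the central point. Carneiro, Chirre, and Milinovich \cite{CCM} extended it to any fixed low-lying height. In this paper we give a simpler proof of their main theorem, with the same hypotheses and conclusion. The whole proof is contained in \S\S\ref{S_space}--\ref{S_main}.

\smallskip

Two complements follow, on which that proof does not depend. Section \ref{S_kernels} makes the bounds explicit, and Section \ref{S_first} treats the height of the first zero in a family.

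\subsection{Dirichlet $L$-functions}
The following special case \cite[Theorem 1]{CCM} shows the shape of the result.

\begin{theorem}\label{T_Dir}
Fix $t>0$. If $q$ is an odd prime and GRH holds for the Dirichlet $L$-functions modulo $q$, then
\[
\frac{1}{q-2}\sum_{\chi\neq\chi_0}\ \underset{s=\frac12+\frac{2\pi i t}{\log q}}{\rm ord}\, L(s,\chi)\ \le\ \frac12\left(1+\left|\frac{\sin 4\pi t}{4\pi t}\right|\right)^{-1}+O\!\left(\frac1{\log q}\right),
\]
where the sum is over the non-principal characters modulo $q$.
\end{theorem}

\subsection{Non-vanishing in families}

\subsubsection{1-level density and symmetry groups}
We adopt the setting of \cite{CCM}. Let $\{L(s,f) : f\in\cF\}$ be a family of entire $L$-functions satisfying GRH, with non-trivial zeros $\frac12+i\gamma_f$ and analytic conductors $c_f$. Write $\cF(Q)$ for the finite set of $f\in\cF$ with $c_f=Q$, or else for the set with $c_f\le Q$. Counting zeros with multiplicity, define the positive measure
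\[
\mu_Q:=\frac1{|\cF(Q)|}\sum_{f\in\cF(Q)}\sum_{\gamma_f}\boldsymbol{\delta}_{\gamma_f\log c_f/2\pi},
\qquad\text{so that}\qquad
\mu_Q(\{t\})=\frac1{|\cF(Q)|}\sum_{f\in\cF(Q)}\ \underset{s=\frac12+\frac{2\pi it}{\log c_f}}{\rm ord}\,L(s,f).
\]
The family is assumed to contain the dual $\bar f$ of each of its members. The completed functions $\Lambda=L_\infty L$ satisfy $\Lambda(s,f)=\varepsilon_f\Lambda(1-s,\bar f)$ with $|\varepsilon_f|=1$, and $L_\infty$ does not vanish on the critical line. Thus $f\mapsto\bar f$ preserves conductors and changes the signs of the ordinates, and so
\begin{equation}\label{dual}
\mu_Q(\{t\})=\mu_Q(\{-t\}).
\end{equation}

The five densities of Katz and Sarnak \cite{KS} can be written as
\[
W_G(x)=1+\sigma\,\frac{\sin 2\pi x}{2\pi x}+\kappa\,\boldsymbol{\delta}_0(x),
\qquad
\begin{array}{c|ccccc}
G&{\rm U}&{\rm Sp}&{\rm O}&{\rm SO(even)}&{\rm SO(odd)}\\ \hline
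\sigma&0&-1&0&1&-1\\
\kappa&0&0&1/2&0&1
\end{array}
\]
We say that $\cF$ has \emph{symmetry $G$ with support $\Delta>0$} if
\begin{equation}\label{density}
\lim_{Q\to\infty}\int_\R\phi\dd\mu_Q=\int_\R\phi(x)\,W_G(x)\dd x
\end{equation}
for every even Schwartz function $\phi:\R\to\R$ with ${\rm supp}\,\widehat\phi\subset(-\Delta,\Delta)$.

\subsubsection{Hilbert spaces}
Let $\cH=\cH_{G,\pi\Delta}$ consist of the entire functions $F$ of exponential type at most $\pi\Delta$ for which
\[
\|F\|^2:=\int_\R|F(x)|^2\,W_G(x)\dd x<\infty .
\]
We check in \S\ref{S_space} that $\cH$ is a Hilbert space with a reproducing kernel $K=K_{G,\pi\Delta}$. This means that $K_w:=K(w,\cdot)$ lies in $\cH$ and that $F(w)=\langle F,K_w\rangle$ for all $F\in\cH$ and $w\in\C$.

\subsubsection{The average order of vanishing}
The main theorem is the following \cite[Theorem 2]{CCM}.

\begin{theorem}\label{T_main}
Let $\cF$ be a family as above, of any of the five symmetries $G$ and with any support $\Delta>0$. Then
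\begin{align*}
{\rm (i)}\qquad&\limsup_{Q\to\infty}\mu_Q(\{0\})\le\frac1{K(0,0)}\,;\\
{\rm (ii)}\qquad&\limsup_{Q\to\infty}\mu_Q(\{t\})\le\frac1{K(t,t)+|K(t,-t)|}\qquad\text{for every }t>0 .
\end{align*}
\end{theorem}

Part (i) goes back to \cite{ILS}; see also Freeman and Miller \cite{FM}. The only earlier proof of (ii) that we know is the one in \cite{CCM}. It has four stages. The space $\cH$ is identified by means of the uncertainty principle of Donoho and Stark \cite{DS}. Krein's factorization theorem moves an extremal problem with two constraints into $\cH$. That problem is solved by a lemma on pairs of vectors \cite[Lemma 13]{CCLM}, once several symmetries of $K$ have been verified. Finally, the extremal function is dilated, mollified, and renormalized to make it admissible in \eqref{density}. Later papers \cite{CLM,R} refer to \cite{CCM} for this last stage.

\smallskip

Our proof has no extremal problem to solve. If $F$ is even or odd, then $|F|^2$ is even, so the points $t$ and $-t$ impose a single condition. Hence \eqref{density} gives a bound for $|F(t)|$ in terms of $\|F\|$. This bound passes to limits in $\cH$, so no approximating test functions have to be built. Applying it to the even and odd parts of $K_t$ gives both (i) and (ii). The only tools are the Paley--Wiener and Plancherel theorems and the Riesz representation theorem.

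The space $\cH$, the use of \eqref{dual}, and the extremal functions are all due to \cite{CCM}. The use of reproducing kernels in such problems goes back at least to Holt and Vaaler \cite{HV}, and splitting a kernel by parity is a standard device.

\subsubsection{Reproducing kernels}
To apply Theorem \ref{T_main} one needs to know $K$. The next result covers, in one formula, all the cases computed in \cite[Theorems 3--7]{CCM}. Put $a:=\Delta/2$, $I:=[-a,a]$, and $\beta:=\kappa+\sigma/2$. For $u\in L^2(I)$ write
\[
\check u(z):=\int_Iu(y)\,e^{2\pi iyz}\dd y .
\]

\begin{theorem}\label{T_ker}
Let $k(z):=K(0,z)$. For every $G$ and $\Delta>0$ there is an even entire function $A$, real on $\R$ and with $A(0)\ne0$, such that
\begin{equation}\label{kernel}
K(w,z)=\frac{z\,k(z)A(\ov w)-\ov w\,k(\ov w)A(z)}{A(0)\,(z-\ov w)} .
\end{equation}
{\rm (i)} If $\sigma=0$ or $\Delta\le1$, then
\[
k(z)=\frac{\sin\pi\Delta z}{(1+\beta\Delta)\,\pi z},\qquad A(z)=\cos\pi\Delta z-\beta\,k(z).
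\]
{\rm (ii)} If $\sigma=\pm1$ and $1<\Delta\le2$, let $b:=1-a$, $p(y):=\cos\big(\frac y2-\frac{1+\sigma\pi}4\big)$, and $g(y):=p(\max\{|y|,b\})$ for $y\in I$. Then
\[
k(z)=\frac{\check g(z)}{g(0)+\beta\,\check g(0)},\qquad
A(z)=\cos\pi\Delta z-\frac{\sigma\sin2\pi bz}{4\pi z}-\Big(\kappa+\frac\sigma4-\frac{\sigma\beta b}2\Big)k(z),
\]
where
\begin{equation}\label{gcheck}
\check g(z)=p(b)\,\frac{\sin2\pi bz}{\pi z}+\left[\frac{16\pi z\,p(y)\sin2\pi yz+4\sigma\,p(1-y)\cos2\pi yz}{16\pi^2z^2-1}\right]_{y=b}^{y=a}.
\end{equation}
\end{theorem}

The quantities in Theorem \ref{T_main} are therefore
\[
K(t,-t)=\frac{k(t)A(t)}{A(0)},\qquad K(t,t)=K(t,-t)+\frac{t\,\big(k'(t)A(t)-k(t)A'(t)\big)}{A(0)} .
\]
For instance, $G={\rm SO(odd)}$, $\Delta=2$, and $t=0.3505$ give $K(t,t)+|K(t,-t)|\approx3.54$. This agrees with the proportion of non-vanishing $0.7175\ldots$ found in \cite[\S1.3]{CCM}.

\smallskip

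In \cite{CCM} the kernels come from the Fredholm alternative, followed by differential equations and a $3\times3$ linear system that depend on $w$; see \cite{DIR} for a related computation. We remove $w$ at the outset. Identity \eqref{kernel} is a form of Krein's continuous Christoffel--Darboux formula \cite{Kr} (see the survey \cite{De}), which we prove by the classical argument for convolution operators on an interval. The function $g$ is the central point optimizer of \cite[Appendix A]{ILS}, adapted to the support as in \cite{Fr,FM}. The point of (ii) is that $g$ alone determines the whole kernel.

\subsection{Existence of low-lying zeros}
When $\kappa>0$, suppose that we can discard a set of central zeros whose average number over $\cF(Q)$ tends to $\kappa$. When $\kappa=0$, discard nothing. The measures $\mu_Q^\sharp$ of the remaining zeros satisfy \eqref{density} for the type $G^\sharp$ with parameters $(\sigma,0)$. We then recover \cite[Theorem 9]{CCM}.

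\begin{theorem}\label{T_first}
Under these assumptions and those of Theorem \ref{T_main}, let $K$ and $A$ correspond to $G^\sharp$. The functions $x\mapsto{\rm Re}\big((1-ix)K(i,x)\big)$ and $A$ have the same smallest positive zero $\xi_0$, and
\[
\limsup_{Q\to\infty}\ \min\big\{|x|:x\in{\rm supp}\,\mu^\sharp_Q\big\}\le\xi_0 .
\]
\end{theorem}

The method is due to Hughes and Rudnick \cite{HR} in the unitary case and was extended by Bernard \cite{B}. The proof in \cite{CCM} uses de Branges spaces, as do the later developments \cite{CIR,R}. We use the extremal function of \cite{CCM}, but need only the orthogonality of two vectors. We do not revisit the optimality of $\xi_0$ or the sharp embeddings in the appendix of \cite{CCM}.

\subsection{Notation}
Our Fourier transform is $\widehat\phi(y)=\int_\R\phi(x)e^{-2\pi ixy}\dd x$. Functions on $I$ are extended by zero to $\R$, and $\|\cdot\|_2$ is the unweighted $L^2$ norm. We write $e_w(y):=e^{2\pi iwy}$, and ${\bf 1}_X$ is the indicator function of $X$.

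\section{Parity and the proofs of Theorems \ref{T_Dir} and \ref{T_main}}

\subsection{The Hilbert space}\label{S_space}

\begin{lemma}\label{L_space}
We have $\cH=\{\check u:u\in L^2(I)\}$, and the norms $\|\check u\|$ and $\|u\|_2$ are equivalent.
\end{lemma}

\begin{proof}
Outside any neighborhood of the origin, $W_G$ lies between two positive constants. So an entire function $F$ has $\|F\|<\infty$ exactly when $F\in L^2(\R)$, and the first claim is the Paley--Wiener theorem. For $F=\check u$ we have $\|F\|_2=\|u\|_2$, and $|F(x)|^2\le\Delta\|u\|_2^2$ on $\R$ by the Cauchy--Schwarz inequality. Hence the interval $|x|\le1/(4\Delta)$ carries at most half of $\|F\|_2^2$, and
\[
\tfrac12\Big(\inf_{|x|\ge1/(4\Delta)}W_G(x)\Big)\|u\|_2^2\ \le\ \|F\|^2\ \le\ (2+\Delta)\|u\|_2^2 .\qedhere
\]
\end{proof}

It follows that $\cH$ is complete and that each evaluation $\check u\mapsto\int_Iu\,e_w$ is a bounded non-zero functional. So $K$ exists and $K(w,w)=\|K_w\|^2>0$. It also follows that
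\[
\cD:=\{\check u:u\in C_c^\infty(-a,a)\}
\]
is dense in $\cH$. The reflection $F(z)\mapsto F(-z)$ is an isometry of $\cH$ that preserves $\cD$. Thus every even (respectively, odd) element of $\cH$ is a limit of even (respectively, odd) elements of $\cD$.

\subsection{Proof of Theorem \ref{T_main}}\label{S_main}
Fix $t\ge0$ and let $m:=\limsup_{Q\to\infty}\mu_Q(\{t,-t\})$. We may assume that $0<m\le\infty$.

Let $F\in\cD$ be even or odd. Then $|F|^2$ is an even Schwartz function on $\R$ whose Fourier transform is supported in $(-\Delta,\Delta)$. By \eqref{density},
\[
|F(t)|^2\,\mu_Q(\{t,-t\})\le\int_\R|F|^2\dd\mu_Q\longrightarrow\|F\|^2 ,
\]
and therefore
\begin{equation}\label{key}
|F(t)|^2\le\|F\|^2/m .
\end{equation}
Both sides are continuous in $F$, so \eqref{key} holds for every even or odd $F\in\cH$.

Now take $F_\pm(z):=K(t,z)\pm K(t,-z)$. Since reflection is an isometry and multiplies $F_\pm$ by $\pm1$,
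\begin{equation}\label{norm}
\|F_\pm\|^2=2\langle F_\pm,K_t\rangle=2F_\pm(t).
\end{equation}
In particular the two numbers $F_\pm(t)=K(t,t)\pm K(t,-t)$ are real, and the larger one is
\[
N:=K(t,t)+|K(t,-t)|>0 .
\]
For the corresponding sign, \eqref{key} reads $N^2\le2N/m$. That is, $m\le2/N$.

If $t=0$, then $N=2K(0,0)$ and we obtain (i). If $t>0$, then $\mu_Q(\{t,-t\})=2\mu_Q(\{t\})$ by \eqref{dual}, and we obtain (ii). \qed

\medskip

\noindent{\sc Remark:} The same two functions show that no other test function does better, a fact noted in \cite{CCM} but not needed above. Let $\phi\ge0$ be continuous and integrable, with ${\rm supp}\,\widehat\phi\subset[-\Delta,\Delta]$ and $\phi(\pm t)\ge1$. Krein's factorization theorem \cite[p.~154]{Ach} says that such a $\phi$ equals $|\check u|^2$ on $\R$ for some $u\in L^2(I)$. Put $F=\check u$. Then $\langle F,F_\pm\rangle=F(t)\pm F(-t)$ and $F_+\perp F_-$, so Bessel's inequality and \eqref{norm} give
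\[
4\le|\langle F,F_+\rangle|^2+|\langle F,F_-\rangle|^2\le2N\|F\|^2=2N\int_\R\phi(x)\,W_G(x)\dd x .
\]

\subsection{Proof of Theorem \ref{T_Dir}}
For $G={\rm U}$ and $\Delta=2$, Fourier inversion gives $K(t,z)=\frac{\sin2\pi(z-t)}{\pi(z-t)}$, so $N=2+\big|\frac{\sin4\pi t}{2\pi t}\big|$. Let $\mu_q$ be the measure of the non-principal characters modulo $q$, with zeros scaled by $\log q/2\pi$. Hughes and Rudnick \cite[Theorem 3.1]{HR} proved that $\int\phi\dd\mu_q=\int\phi\dd x+O(1/\log q)$ for even continuous $\phi$ with ${\rm supp}\,\widehat\phi\subset[-2,2]$ and $\phi(x)\ll(1+|x|)^{-1-\delta}$ for some $\delta>0$. This applies to $\phi=|F_\pm/N|^2$, with the sign chosen above. Since $\phi(\pm t)=1$, \eqref{dual} and \eqref{norm} give $2\mu_q(\{t\})\le2/N+O(1/\log q)$. \qed

\section{Reproducing kernels}\label{S_kernels}

In this section we prove Theorem \ref{T_ker}. Let $\Phi:=\kappa+\frac\sigma2{\bf 1}_{[-1,1]}$, and define $S$ on $L^2(I)$ by $Su:=(u+\Phi*u)|_I$. Plancherel's theorem gives
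\[
\langle\check u,\check v\rangle=\int_I(Su)\,\ov v ,
\]
so the self-adjoint operator $S$ is invertible by Lemma \ref{L_space}. As $\Phi$ is real and even, $S$ commutes with conjugation and with reflection, and $\int_I(Su)v=\int_Iu\,(Sv)$. Put $u_w:=S^{-1}e_w$. Then $\langle\check v,\check u_{-\ov w}\rangle=\int_Iv\,e_w=\check v(w)$ for all $v$, and hence
\begin{equation}\label{Ku}
K(w,z)=\check u_{-\ov w}(z).
\end{equation}
We shall also use that, for every $u\in L^2(I)$, the function $\Phi*u$ is absolutely continuous, with
\begin{equation}\label{deriv}
(\Phi*u)'(y)=\tfrac\sigma2\big(u(y+1)-u(y-1)\big)\quad\text{a.e.}
\end{equation}

\subsection{All $G$ and all $\Delta>0$}
Let $r\in L^2(I)$ be the real function with $Sr(y)=\Phi(y-a)$, and put
\[
P(z):=e_z(a)-\check r(z).
\]
Fix $w\in\C$ and write $u=u_w$. Since $u=e_w-\Phi*u$ on $I$, we may take $u$ to be absolutely continuous on $I$, with $u'\in L^2(I)$. At the right endpoint,
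\[
u(a)=e_w(a)-\int_I(Sr)\,u=e_w(a)-\int_Ir\,e_w=P(w),
\]
and by reflection $u(-a)=P(-w)$. Now differentiate the equation $Su=e_w$. The jumps of $u$ at $\pm a$ contribute two terms, and we get
\[
S(u')(y)+P(-w)\,\Phi(y+a)-P(w)\,\Phi(y-a)=2\pi iw\,e_w(y)\quad\text{for a.e. }y\in I .
\]
Applying $S^{-1}$ yields
\[
u'(y)-2\pi iw\,u(y)=P(w)\,r(y)-P(-w)\,r(-y).
\]
Multiply by $e_z$ and integrate by parts over $I$. The result is
\[
2\pi i\,(z+w)\,\check u_w(z)=P(w)P(z)-P(-w)P(-z).
\]
Write $P=A+iB$ with $A$ even and $B$ odd. Both are real on $\R$, because $r$ is real. By \eqref{Ku},
\begin{equation}\label{CD}
\pi(z-\ov w)\,K(w,z)=B(z)A(\ov w)-A(z)B(\ov w).
\end{equation}
At $w=0$ this says that $\pi z\,k(z)=A(0)B(z)$. Since $k(0)>0$, we have $A(0)\ne0$, and \eqref{kernel} follows. From the definitions,
\begin{equation}\label{kA}
k=\check u_0,\qquad A(z)=\cos\pi\Delta z-\check h(z),\qquad\text{where}\quad Su_0=1,\quad Sh(y)=\tfrac12\big(\Phi(y-a)+\Phi(y+a)\big).
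\end{equation}
It remains to exhibit $u_0$ and $h$.

\subsection{The case $\sigma=0$ or $\Delta\le1$}
Here $\Phi=\beta$ on $[-\Delta,\Delta]$. So $u_0=1/(1+\beta\Delta)$ and $h=\beta u_0$, which proves (i).

\subsection{The case $\sigma=\pm1$ and $1<\Delta\le2$}
Note that $p'(y)=\frac\sigma2\,p(1-y)$. By \eqref{deriv},
\[
(Sg)'(y)=g'(y)+\tfrac\sigma2\big(g(y+1)-g(y-1)\big).
\]
For $0<y<b$ all three terms vanish. For $b<y<a$ we have $1-y\in(b,a)$, and the right side is $p'(y)-\frac\sigma2p(1-y)=0$. So the even, absolutely continuous function $Sg$ is constant on $I$. Its value is $Sg(0)=g(0)+\beta\check g(0)$, which is not zero because $S$ is injective. Thus $u_0=g/(g(0)+\beta\check g(0))$.

Next let $v:={\bf 1}_{[-b,b]}$. Since $a+b=1$, we have on $I$
\[
Sv=v+2\beta b\qquad\text{and}\qquad\tfrac12\big(\Phi(y-a)+\Phi(y+a)\big)=\kappa+\tfrac\sigma4+\tfrac\sigma4\,v(y).
\]
Hence $h=\frac\sigma4v+\big(\kappa+\frac\sigma4-\frac{\sigma\beta b}2\big)u_0$, and \eqref{kA} gives the formulas for $k$ and $A$ in (ii). Finally, since $p''=-p/4$, the bracket in \eqref{gcheck} has $y$-derivative $2p(y)\cos2\pi yz$. This proves \eqref{gcheck}. \qed

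\section{Two orthogonal kernels and the existence of low-lying zeros}\label{S_first}

We prove Theorem \ref{T_first}, working in the space attached to $G^\sharp$. By the parities of $A$ and $B$, the number $A(i)$ is real and $B(i)$ is purely imaginary. So \eqref{CD} gives
\[
\pi\,{\rm Re}\big((1-ix)K(i,x)\big)=-iB(i)\,A(x)\qquad(x\in\R).
\]
Here $B(i)\ne0$, because $A(i)B(i)=\pi iK(i,i)\ne0$. By \eqref{kA} and the Riemann--Lebesgue lemma, $A(x)-\cos\pi\Delta x\to0$ as $x\to\infty$. Hence $A$ has a smallest positive zero $\xi=\xi_0$, and the first claim follows.

\smallskip

Since $A(\pm\xi)=0$, identity \eqref{CD} gives
\[
\pi(z\mp\xi)\,K_{\pm\xi}(z)=\mp B(\xi)A(z).
\]
Therefore $\langle K_\xi,K_{-\xi}\rangle=K_\xi(-\xi)=0$, and $F:=K_\xi+K_{-\xi}$ is a non-zero even function with $zF=\xi\,(K_\xi-K_{-\xi})$. By the Pythagorean theorem,
\begin{equation}\label{pyth}
\|zF\|=\xi\,\|F\| .
\end{equation}

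Write $F=\check u$. As $zF\in\cH$, the even function $u$ lies in the Sobolev space $H^1(\R)$ and vanishes outside $I$. It is therefore an $H^1$ limit of even functions in $C_c^\infty(-a,a)$. By Lemma \ref{L_space}, there are even $F_n\in\cD$ with $F_n\to F$ and $zF_n\to zF$ in $\cH$, and each $zF_n$ is an odd element of $\cD$.

Suppose that $\rho>0$ and that $\mu_Q^\sharp$ is supported in $|x|\ge\rho$ along a sequence $Q\to\infty$. Along that sequence, $\int|xF_n|^2\dd\mu_Q^\sharp\ge\rho^2\int|F_n|^2\dd\mu_Q^\sharp$, so \eqref{density} gives $\|zF_n\|\ge\rho\|F_n\|$. Letting $n\to\infty$ and using \eqref{pyth}, we conclude that $\rho\le\xi$. \qed

\begin{thebibliography}{99}

\bibitem{Ach} N. I. Achieser, \emph{Theory of Approximation}, Ungar, New York, 1956.

\bibitem{B} D. Bernard, Small first zeros of $L$-functions, Monatsh. Math. 176 (2015); arXiv:1404.6429.

\bibitem{CCLM} E. Carneiro, V. Chandee, F. Littmann, and M. B. Milinovich, Hilbert spaces and the pair correlation of zeros of the Riemann zeta-function, J. Reine Angew. Math. 725 (2017), 143--182.

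\bibitem{CCM} E. Carneiro, A. Chirre, and M. B. Milinovich, Hilbert spaces and low-lying zeros of $L$-functions, Adv. Math. 410 (2022); arXiv:2109.10844.

\bibitem{CIR} E. Carneiro, T. Ismoilov, and A. P. Ramos, Sign uncertainty and de Branges spaces, arXiv:2408.01186.

\bibitem{CLM} V. Chandee, X. Li, and M. B. Milinovich, One-level densities of large even and odd orthogonal families of automorphic $L$-functions, arXiv:2605.17012.

\bibitem{DIR} M. K. Das, T. Ismoilov, and A. P. Ramos, Fourier optimization and pair correlation problems, arXiv:2502.05106.

\bibitem{De} S. A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle. Krein systems, arXiv:0908.4049.

\bibitem{DS} D. L. Donoho and P. B. Stark, Uncertainty principles and signal recovery, SIAM J. Appl. Math. 49 (1989), 906--931.

\bibitem{Fr} J. Freeman, Fredholm theory and optimal test functions for detecting central point vanishing over families of $L$-functions, arXiv:1708.01588.

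\bibitem{FM} J. Freeman and S. J. Miller, Determining optimal test functions for bounding the average rank in families of $L$-functions, arXiv:1507.03598.

\bibitem{HV} J. Holt and J. D. Vaaler, The Beurling--Selberg extremal functions for a ball in Euclidean space, Duke Math. J. 83 (1996), 203--248.

\bibitem{HR} C. P. Hughes and Z. Rudnick, Linear statistics of low-lying zeros of $L$-functions, Q. J. Math. 54 (2003), 309--333.

\bibitem{ILS} H. Iwaniec, W. Luo, and P. Sarnak, Low lying zeros of families of $L$-functions, Publ. Math. Inst. Hautes \'Etudes Sci. 91 (2000), 55--131.

\bibitem{KS} N. M. Katz and P. Sarnak, Zeroes of zeta functions and symmetry, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem{Kr} M. G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, Dokl. Akad. Nauk SSSR 105 (1955), 637--640.

\bibitem{R} A. P. Ramos, Zeros of $L$-functions in low-lying intervals and de Branges spaces, J. Funct. Anal. 288 (2025), 110788.

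\end{thebibliography}

\end{document}
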